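\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Quadratic points on the surface of cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\bar S$ be the surface that records the edges, face diagonals and space
  diagonal of a box. We study its points over all quadratic extensions of a
  number field at once.

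  The main result is geometric. Among the irreducible symmetric correspondences
  of any dimension that dominate~$\bar S$, exactly~37 have an image in the
  symmetric square that is not of general type. They are the graphs of explicit
  linear involutions. Seven give the K3 surfaces of the classical almost perfect
  cuboids, and thirty give further elliptic surfaces. The proof rests on a structure
  theorem for such correspondences on an arbitrary canonically embedded variety.

  Assuming the strong Bombieri--Lang conjecture, a proof of which has recently been
  announced, we deduce that outside a fixed curve all but finitely many quadratic points
  are carried to their conjugates by one of these involutions. We show unconditionally
  that none of the~37 can be omitted, and that the points of degree~$d$ are Zariski dense
  for every $d \neq 1, 3$.
\end{abstract}

\maketitle


\section{Introduction}

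The edges $a_1, a_2, a_3$, the face diagonals $b_1, b_2, b_3$ and the space
diagonal~$c$ of a box satisfy
\begin{equation} \label{E:box}
  a_2^2 + a_3^2 = b_1^2, \quad a_1^2 + a_3^2 = b_2^2, \quad
  a_1^2 + a_2^2 = b_3^2, \quad a_1^2 + a_2^2 + a_3^2 = c^2 .
\end{equation}
These equations define a surface $\bar S \subset \BP^6$ of general type. Six triples of
coordinates are the sides of a right triangle, namely $\{a_j, b_j, c\}$ and
$\{a_i, a_j, b_k\}$ with $i, j, k$ distinct. We call these triples \emph{triangles}.

No box with seven positive rational lengths is known. The classical substitutes are
boxes with six rational lengths, see~\cite{Leech}. They give quadratic points
on~$\bar S$, and these points are Zariski dense. This leads to the following problem.
\begin{center}
  \emph{Which boxes have all seven lengths in a quadratic field?}
\end{center}
Our answer is in terms of a set~$\cI$ of 37 linear involutions of~$\bar S$, of three types.
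\begin{enumerate}[(I)]
  \item The 7 sign changes of one coordinate.
  \item The 6 simultaneous sign changes of the three coordinates of a triangle.
  \item The 24 maps obtained by permuting the indices in
        \begin{align*}
          (a_1, a_2, b_1, b_2) &\longmapsto
             (\varepsilon a_2,\, \varepsilon a_1,\, \delta b_2,\, \delta b_1), \\
          (a_3, c, b_1, b_2) &\longmapsto
             (-\varepsilon i c,\, \varepsilon i a_3,\, -\delta i b_2,\, \delta i b_1),
        \end{align*}
        where $\varepsilon, \delta \in \{\pm 1\}$ and the other three coordinates are fixed.
\end{enumerate}

A family of quadratic points, taken together with their conjugates, sweeps out a
correspondence. Let $X$ be an irreducible complex projective variety, and let $\tau$
exchange the factors of $X \times X$. A \emph{pairing} on~$X$ is an irreducible closed
subvariety $R \subset X \times X$, other than the diagonal, that is stable under~$\tau$
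and dominates~$X$. We call $R$ \emph{exceptional} if $R/\tau \subset \Sym^2 X$ is not of
general type.

\begin{theorem} \label{T:geom}
  The exceptional pairings on~$\bar S$ are exactly the graphs of the 37 involutions in~$\cI$.
\end{theorem}

See Sections~\ref{S:inv} and~\ref{S:ell}. To pass to arithmetic we use the strong
Bombieri--Lang conjecture, in the following form.
\begin{enumerate}
  \item[(BL)] \emph{If $V$ is a projective variety of general type over a number field~$k_0$,
        then there is a closed subset $V_0 \subsetneq V$ such that $(V \setminus V_0)(k)$ is
        finite for every finite extension~$k$ of~$k_0$.}
\end{enumerate}
When $P$ is a point of degree~2 over a number field~$k$, we write $P'$ for its conjugate.

\begin{theorem} \label{T:arith}
  Assume \textup{(BL)}. There is a closed subset $Y \subsetneq \bar S$, defined over~$\Q$,
  with the following property. For every number field~$k$, all but finitely many points
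  $P \in \bar S \setminus Y$ of degree~2 over~$k$ satisfy $P' = \iota(P)$ for some
  $\iota \in \cI$ defined over~$k$.
\end{theorem}

The finite set of exceptions accounts for all quadratic extensions of~$k$ together.
Over~$\Q$ the theorem takes the following form.

\begin{cor} \label{C:Q}
  Assume \textup{(BL)}. Outside finitely many curves and finitely many points of~$\bar S$,
  every solution of~\eqref{E:box} in a quadratic field~$\Q(\sqrt D)$ can be scaled so that
  one of the following holds.
  \begin{enumerate}[\upshape(1)]
    \item One length lies in $\sqrt D\,\Q$ and the other six are rational.
    \item The sides of a triangle lie in $\sqrt D\,\Q$ and the other four lengths are rational.
    \item For some ordering $i, j, k$ of the indices, $a_k, b_k, c$ are rational,
          $a_i$ is conjugate to~$\pm a_j$, and $b_i$ is conjugate to~$\pm b_j$.
  \end{enumerate}
\end{cor}

In the other direction we have the following, which is unconditional.

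\begin{theorem} \label{T:dense} \strut
  \begin{enumerate}[\upshape(1)]
    \item There is a number field~$k$ such that, for each $\iota \in \cI$, the points~$P$ of
          degree~2 over~$k$ with $P' = \iota(P)$ are Zariski dense in~$\bar S$.
    \item For every number field~$k$ and every positive integer $d \neq 1, 3$, the points of
          degree~$d$ over~$k$ are Zariski dense in~$\bar S$.
  \end{enumerate}
\end{theorem}

The difficulty in Theorem~\ref{T:geom} is that a pairing can have dimension 2, 3 or~4 and
arbitrarily large degree. We take traces of holomorphic 2-forms from $R$ to~$R/\tau$.
If $\dim R > 2$, these traces force $R/\tau$ to be of general type. If $\dim R = 2$, they
mark a point on the line through each pair, and for exceptional~$R$ this point stays fixed
while the pair moves along a curve. Since $\bar S$ is cut out by quadrics, the marked point
determines a reflection that exchanges the two members of the pair. What remains is linear
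algebra. Only this last step is special to~$\bar S$: Theorem~\ref{T:trace} and
Lemma~\ref{L:refl} hold in every dimension.

In~\cite{ST}, Stoll and Testa determine the automorphism group of~$\bar S$, the Picard
group of its resolution and its curves of degree at most~6. They study the K3 quotients by
the involutions of type~(I). They also ask whether the 92 known curves of genus at most~1
are the only ones. A positive answer is stated in a preprint of Sato, as reported
in~\cite{Asiryan}.

A proof of the strong Bombieri--Lang conjecture has been announced in~\cite{OAI}. Alp\"oge
and a collaborator have also announced a proof of the Bombieri--Lang conjecture; see the
introduction of~\cite{GHX}. Assuming results from these works and Sato's classification,
Asiryan~\cite{Asiryan} bounds the height of all rational cuboids.
Applied to~$\bar S$, the conjecture controls one number field at a time.
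Applied to $\Sym^2 \bar S$, which is of general type~\cite{AA}, it confines conjugate pairs
to an unspecified proper closed subset. Theorem~\ref{T:geom} identifies the subvarieties that
can account for a dense set of quadratic points on~$\bar S$.

For curves, Harris and Silverman~\cite{HS} show that infinitely many quadratic points can
occur in genus at least~2 only on hyperelliptic and bielliptic curves; see~\cite{AH} for higher
degrees. Theorem~\ref{T:arith} is an analogue of their theorem for~$\bar S$.

The use of traces of differential forms goes back to Mumford~\cite{Mumford}. Their
vanishing on rational curves is the basis of the gonality bounds in~\cite{BDELU}. Here the
traces do not vanish, and we combine them with a theorem of Campana and P\u{a}un~\cite{CP}.
For other results on subvarieties of symmetric powers, see~\cite{CCR}. The dense families in
Theorem~\ref{T:dense} come from the method of ramified multisections of Bogomolov and
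Tschinkel~\cite{BT}.

\medskip

We do not decide whether a rational cuboid exists. We also do not determine~$Y$, and the case
$d = 3$ of Theorem~\ref{T:dense}\,(2) remains open. We have not verified the announced proofs,
so (BL) is stated as a hypothesis wherever it is used. No computer calculation is needed.


\section{The trace point} \label{S:trace}

In this section and the next we work over~$\C$. We call an irreducible variety
$X \subset \BP^N$ of dimension $n \ge 1$ \emph{canonically embedded} if it is the image of a smooth
projective variety~$\tilde X$ under a birational map given by a subsystem of~$|K_{\tilde X}|$.
Each linear form~$\ell$ then gives a holomorphic $n$-form~$\omega_\ell$ on~$\tilde X$, and
$\omega_\ell/\omega_m = \ell/m$. Such an~$X$ is of general type. In particular, no line
in~$X$ passes through a general point of~$X$.

Let $R$ be a pairing on~$X$ and let $Z$ be a smooth projective model of~$R/\tau$.
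Choose a smooth projective model~$\tilde R$ of~$R$ on which the two projections
$p, q \colon \tilde R \to \tilde X$ and the map $\tilde R \to Z$ of degree~2 are morphisms.
The trace of~$p^*\omega_\ell$ is a holomorphic $n$-form $\tr(\ell)$ on~$Z$, whose pull-back
to~$\tilde R$ is $p^*\omega_\ell + q^*\omega_\ell$.

Near a general point we may identify $\tilde R$ and~$Z$ analytically and lift $p$ and~$q$ to
maps $x$ and~$y$ with values in~$\C^{N+1}$. The vectors $x$ and~$y$ are linearly independent, and
\begin{equation} \label{E:trace}
  \tr(\ell) = \ell(x)\,\alpha + \ell(y)\,\beta ,
\end{equation}
where $\alpha$ and~$\beta$ are $n$-forms that do not depend on~$\ell$. They are nonzero,
because $p$ and~$q$ are dominant. The tangent vectors whose contraction with~$\alpha$
vanishes form $\ker dp$, and those whose contraction with~$\beta$ vanishes form $\ker dq$.

If $\dim R = n$, then $\alpha$ and~$\beta$ are proportional. After rescaling~$y$ we have
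$\alpha = \beta$, so that
\[ \tr(\ell) = \ell(v)\,\alpha, \qquad v = x + y . \]
We call $[v] \in \BP^N$ the \emph{trace point} of the pair. The resulting rational map
$[v] \colon Z \dashrightarrow \BP^N$ is given by a subsystem of~$|K_Z|$.

We use the following result~\cite[Theorem~7.11]{CP}: \emph{a smooth projective variety~$Z$ is of
general type if some tensor power of~$\Omega^1_Z$ contains a big line bundle as a subsheaf.}

\begin{theorem} \label{T:trace}
  Let $R$ be an exceptional pairing on a canonically embedded variety~$X$. Then
  $\dim R = \dim X$, and the general fiber of the trace point map has positive dimension.
\end{theorem}

\begin{proof}
  Suppose that $\alpha$ and~$\beta$ are linearly independent at a general point.
  In the second exterior power of the vector bundle~$\Omega^n_Z$, formula~\eqref{E:trace} gives
  \[ \tr(\ell) \wedge \tr(m) = \bigl(\ell(x)\,m(y) - \ell(y)\,m(x)\bigr)\; \alpha \wedge \beta . \]
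  These global sections therefore generate a subsheaf of rank one. Its saturation is a line
  bundle~$L$, and the sections define the map that sends a pair to the Pl\"ucker
  coordinates of the line it spans. For a general pair this line is not contained in~$X$,
  so it contains only finitely many pairs. Thus the map is generically finite and $L$ is big.
  Since $\bigwedge^2 \Omega^n_Z$ is a direct summand of $(\Omega^1_Z)^{\otimes 2n}$, the
  variety~$Z$ is of general type, contrary to assumption.

  So $\alpha$ and~$\beta$ are proportional, and $\ker dp = \ker dq$ at a general point.
  As $R$ is a subvariety of $X \times X$, these two kernels intersect trivially. Hence both
  vanish and $\dim R = n$. The trace point map is now defined. It is given by canonical forms
  on~$Z$, so it cannot be generically finite.
\end{proof}

\begin{cor} \label{C:m2}
  Let $X \subset \BP^N$ have canonical singularities and dualizing sheaf~$\cO_X(m)$
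  with $m \ge 2$. Then there is no exceptional pairing on~$X$.
\end{cor}

\begin{proof}
  The $m$th Veronese image of~$X$ is canonically embedded. The trace point of an exceptional
  pairing would be a tensor $x^m + y^m \in \Sym^m \C^{N+1}$. Since $m \ge 2$, this tensor determines
  the span of $x$ and~$y$. So the trace point map would be generically finite, which
  contradicts Theorem~\ref{T:trace}.
\end{proof}

Now suppose that $X$ is an intersection of quadrics. Let $\mathcal Q$ be the space of quadratic
forms vanishing on~$X$, and write $Q(\cdot,\cdot)$ for the symmetric bilinear form with
$Q(z,z) = Q(z)$. For $[v] \notin X$, put
\[ \Lambda_v = \{ z \in \C^{N+1} : \text{there is $\mu \in \C$ with
                 $Q(v,z) = \mu\,Q(v)$ for all $Q \in \mathcal Q$} \} . \]
This is a linear subspace containing~$v$, and $\mu = \mu(z)$ is a linear form on it with
$\mu(v) = 1$. Define a reflection of~$\Lambda_v$ by
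\[ r_v(z) = z - 2\mu(z)\,v . \]
Both $\Lambda_v$ and~$r_v$ depend only on~$[v]$.

\begin{lemma} \label{L:refl}
  Let $[x]$ and~$[y]$ be distinct points of~$X$ that span a line not contained in~$X$, and
  let $v = x + y$. Then $[v] \notin X$, $x \in \Lambda_v$ and $r_v(x) = -y$.
\end{lemma}

\begin{proof}
  For $Q \in \mathcal Q$ we have $Q(v) = 2Q(x,y)$ and $Q(v,x) = Q(x,y)$. Some $Q(x,y)$ is
  nonzero, since the line is not in~$X$. So $[v] \notin X$, and $x \in \Lambda_v$ with
  $\mu(x) = 1/2$. Then $r_v(x) = x - v = -y$.
\end{proof}


\section{The 37 involutions} \label{S:inv}

We recall some facts from~\cite[Section~2]{ST}. The surface~$\bar S$ is a complete intersection
whose only singularities are nodes, and its dualizing sheaf is~$\cO(1)$. So it is canonically
embedded. Its automorphism group~$G$ acts by monomial matrices and contains all sign changes.
The orbits of~$G$ on the coordinates, taken up to scalars, are $\{a_1, a_2, a_3, c\}$ and
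$\{b_1, b_2, b_3\}$, and $G$ is transitive on the six triangles.

The involutions of type~(III) are exactly the linear involutions of~$\bar S$ that fix the
coordinates of a triangle and, up to scalar factors, exchange the two remaining~$b_j$ and
exchange the other two coordinates. Indeed, the factors are determined up to sign by the relations
$a_1^2 + a_2^2 = b_3^2$ and $b_1^2 + b_2^2 = a_3^2 + c^2$ for the triangle $\{a_3, b_3, c\}$, and by
$c^2 - a_3^2 = b_3^2$ and $b_2^2 - b_1^2 = a_1^2 - a_2^2$ for the triangle $\{a_1, a_2, b_3\}$.
The four involutions attached to one triangle are conjugate under sign changes.
Hence $\cI$ is a union of four conjugacy classes of~$G$: two of type~(I), one of type~(II)
and one of type~(III).

We next make the reflections~$r_v$ explicit. Products and quotients of vectors in~$\C^7$ are
taken coordinatewise. Let $W \subset \C^7$ be the three-dimensional space of vectors
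\[ (t_1,\; t_2,\; t_3,\; t_2 + t_3,\; t_1 + t_3,\; t_1 + t_2,\; t_1 + t_2 + t_3) . \]
Then $[x] \in \bar S$ if and only if $x^2 \in W$. For a set~$B$ of coordinates, let $\rk B$ be the
rank of their restrictions to~$W$. By inspection, $\rk B = \min\{\#B, 3\}$ unless $B$ is a triangle,
in which case $\rk B = 2$. For a set~$A$ of coordinates, let $\C^A$ be the space of vectors
supported on~$A$, let $x_A$ be the component of~$x$ in~$\C^A$, and let $\sigma_A$ be the sign
change of the coordinates in~$A$.

\begin{lemma} \label{L:Lambda}
  Let $[v] \notin \bar S$, let $A$ be the support of~$v$ and let $B$ be its complement. Then
  \[ \Lambda_v = \C v \oplus v^{-1}(W \cap \C^A) \oplus \C^B , \]
  and $r_v$ acts as~$-1$ on the first summand and as the identity on the other two.
  In particular, $\dim \Lambda_v = 4 + \#B - \rk B$.
\end{lemma}

\begin{proof}
  The forms in~$\mathcal Q$ are the $\sum \lambda_j z_j^2$ with $\lambda$ orthogonal to~$W$.
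  So the condition defining $\Lambda_v$ and~$\mu$ is $v\,(z - \mu v) \in W$. This vector is
  supported on~$A$ and does not depend on~$z_B$, which gives the decomposition and shows that
  $\mu$ vanishes on the last two summands. Finally, $\dim (W \cap \C^A) = 3 - \rk B$.
\end{proof}

\begin{lemma} \label{L:sign}
  Let $A$ be a nonempty proper set of coordinates, with complement~$B$. The trace point of
  the graph of~$\sigma_A$ is $[x_A]$ if $\#A$ is odd, and $[x_B]$ if $\#A$ is even.
\end{lemma}

\begin{proof}
  The form~$\omega_\ell$ is the residue of $\ell\,\Omega/(Q_1 Q_2 Q_3 Q_4)$, where the $Q_j$ are the
  quadrics in~\eqref{E:box} and $\Omega$ is the contraction of the volume form of~$\C^7$ with
  the Euler field. The map~$\sigma_A$ fixes each~$Q_j$ and multiplies~$\Omega$ by~$(-1)^{\#A}$.
  So $v = x + (-1)^{\#A} \sigma_A(x)$.
\end{proof}

\begin{prop} \label{P:only}
  Every exceptional pairing~$R$ on~$\bar S$ is the graph of an involution in~$\cI$.
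\end{prop}

\begin{proof}
  By Theorem~\ref{T:trace}, $R$ is a surface, and through a general point $([x],[y])$ of~$R$ there
  is a curve along which the trace point~$[v]$ is constant. The first projection is generically
  finite on~$R$. So Lemma~\ref{L:refl} gives an irreducible curve~$\Gamma$ with
  \begin{equation} \label{E:Gamma}
    [x] \in \Gamma \subset \bar S \cap \BP(\Lambda_v), \qquad\text{and}\qquad [y] = [r_v(x)] .
  \end{equation}
  Here $[x]$ is a general point of~$\bar S$. The support~$A$ of~$v$ is constant on a dense open
  subset of~$R$. Let $B$ be its complement. There are three cases.

  \smallskip\noindent
  {\bf Case 1:} $\#B \le 2$. \\
  By Lemma~\ref{L:Lambda}, $\BP(\Lambda_v)$ is a~$\BP^3$. Its intersection with~$\bar S$ has
  dimension at most one and is cut out by quadrics. So $\Gamma$ is a component of a complete
  intersection of two quadrics in~$\BP^3$, and has geometric genus at most~1. This is impossible,
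  since a surface of general type is not covered by such curves.

  \smallskip\noindent
  {\bf Case 2:} $\rk B = 3$. \\
  Now $W \cap \C^A = 0$, so $r_v$ is the restriction of~$\sigma_A$, and $R$ is the graph
  of~$\sigma_A$ by~\eqref{E:Gamma}. Since the trace point has support~$A$, Lemma~\ref{L:sign} shows that
  $\#A$ is odd and that $[v] = [x_A]$. As $\#B \ge 3$, we have $\#A \in \{1, 3\}$.
  If $\#A = 3$ and $A$ is not a triangle, then $x_A^2$ determines~$x^2$. The trace point map
  is then generically finite, a contradiction. So $\sigma_A$ is of type (I) or~(II).

  \smallskip\noindent
  {\bf Case 3:} $B$ is a triangle. \\
  The trace point is equivariant under~$G$, and $\cI$ is stable under conjugation. So we may
  assume that $B = \{a_3, b_3, c\}$. In the coordinates $(a_1, a_2, b_1, b_2)$ on~$\C^A$, the space
  $W \cap \C^A$ is spanned by $w = (1, -1, -1, 1)$. The projection $[x] \mapsto [x_A]$ is
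  generically finite from~$\bar S$ onto the quadric
  \[ T \colon\; a_1^2 + b_1^2 = a_2^2 + b_2^2 . \]
  It does not contract~$\Gamma$, and by Lemma~\ref{L:Lambda} it maps~$\Gamma$ into the line~$L_v$
  spanned by $v$ and~$w/v$. Hence $L_v$ lies on~$T$ and passes through a general point of~$T$.

  Write $v^2 = (A_1, A_2, B_1, B_2)$. Since $v$ and~$w/v$ lie on~$T$, we have
  \[ A_1 + B_1 = A_2 + B_2 \qquad\text{and}\qquad
     \frac{A_1 + B_1}{A_1 B_1} = \frac{A_2 + B_2}{A_2 B_2} . \]
  So either both sums vanish, or $\{A_1, B_1\} = \{A_2, B_2\}$. This leaves three possibilities,
  where $s, t \in \C^\times$ and $\varepsilon, \delta \in \{\pm 1\}$:
  \[ \renewcommand{\arraystretch}{1.25}
     \begin{array}{l@{\qquad}l}
       v = (s,\, t,\, \varepsilon i s,\, \delta i t), &
         w/v = (1/s,\, -1/t,\, \varepsilon i/s,\, -\delta i/t); \\
       v = (s,\, t,\, \delta t,\, \varepsilon s), &
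         w/v = (1/s,\, -1/t,\, -\delta/t,\, \varepsilon/s); \\
       v = (s,\, -\varepsilon s,\, t,\, -\delta t), &
         w/v = (1/s,\, \varepsilon/s,\, -1/t,\, -\delta/t).
     \end{array}
  \]
  In the first, $L_v$ is the line $b_1 = \varepsilon i a_1$, $b_2 = \delta i a_2$. In the second, it
  is the line $b_1 = \delta a_2$, $b_2 = \varepsilon a_1$. These eight lines miss a general point
  of~$T$, so the third possibility holds. The involution
  $(a_1, a_2, b_1, b_2) \mapsto (\varepsilon a_2, \varepsilon a_1, \delta b_2, \delta b_1)$ then
  sends $v$ to~$-v$ and fixes $w/v$ and every vector of~$\C^B$. So it restricts to~$r_v$
  on~$\Lambda_v$. By~\eqref{E:Gamma} and irreducibility, $R$ is the graph of an involution of type~(III).
\end{proof}


\section{Elliptic quotients} \label{S:ell}

We now show that each quotient $\bar S/\iota$ with $\iota \in \cI$ is birational to a surface
fibered in curves of genus~1 over~$\BP^1$. To produce points we use the following lemma.

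\begin{lemma} \label{L:dense}
  Let $\iota$ be an involution of~$\bar S$, and let $\bar S/\iota \dashrightarrow \BP^1$ be a fibration
  in curves of genus~1, both defined over a number field~$k$. Let $M \to \BP^1$ be a finite
  morphism over~$k$ from an irreducible curve with $M(k)$ infinite. Suppose that the generic fiber has
  two $k(M)$-points whose difference has infinite order. Then the points~$P$ of degree~2
  over~$k$ with $P' = \iota(P)$ are Zariski dense in~$\bar S$.
\end{lemma}

\begin{proof}
  By Silverman's specialization theorem~\cite{Silverman}, the difference has infinite order at all but
  finitely many points of~$M(k)$. So infinitely many fibers have infinitely many $k$-points.
  Since $\bar S$ is of general type, the strict transform in~$\bar S$ of all but finitely many fibers
  has only components of genus at least~2. By Faltings' theorem~\cite{Faltings} it has finitely many
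  $k$-points. Thus all but finitely many $k$-points of such a fiber lift to a pair of
  conjugate quadratic points.
\end{proof}

We check the hypothesis on the order as in~\cite{BT}. A torsion point of an elliptic curve
over~$\C(t)$ generates an extension that is unramified at every place of good reduction.
So a point whose field of definition ramifies at such a place has infinite order.

\begin{prop} \label{P:ell}
  For each $\iota \in \cI$, the hypotheses of Lemma~\ref{L:dense} hold over every number field
  containing a suitable fixed one. For the sign change of~$c$ they hold over every number field.
\end{prop}

\begin{proof}
  It suffices to treat one member of each of the four conjugacy classes. In each case $M$ has
  genus at most~1, so it has infinitely many points over some number field.

  For $(p, q, r) = (s^2 - 1,\, 2s,\, s^2 + 1)$, the substitution $(a_1, a_2, b_3) = (pz, qz, rz)$ gives
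  the curve
  \begin{equation} \label{E:Cs}
    C_s \colon\quad b_2^2 = a_3^2 + p^2 z^2, \quad b_1^2 = a_3^2 + q^2 z^2, \quad c^2 = a_3^2 + r^2 z^2
  \end{equation}
  on~$\bar S$. These curves form one of the fibrations of~\cite[Section~5]{ST}.

  \smallskip\noindent
  {\bf The sign change of~$c$.}
  The fiber of the quotient is given by the first two equations in~\eqref{E:Cs}. It is smooth of
  genus~1 when $pq(p^2 - q^2) \neq 0$. We take $(a_3, b_2, b_1, z) = (0, p, q, 1)$ as origin.
  Let $M$ be the conic $e^2 + f^2 = 1$, which has infinitely many rational points, and let $s = 2f$.
  The classical bricks of Saunderson and Euler,
  \[ z = e, \quad a_3 = f(4e^2 - 1), \quad b_2 = 1, \quad b_1 = f(4e^2 + 1), \]
  give a second point over~$\Q(M)$. Its field of definition is $\C(s, \sqrt{4 - s^2})$. This field
  ramifies at $s = 2$, where $(p, q) = (3, 4)$ and the fiber is smooth.

  \smallskip\noindent
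  {\bf The sign change of~$b_1$.}
  The fiber is given by the first and third equations in~\eqref{E:Cs}, and is smooth of genus~1
  when $pqr \neq 0$. We take $(a_3, b_2, c, z) = (0, p, r, 1)$ as origin. The point
  $(q, r, \sqrt{q^2 + r^2}, 1)$ generates the function field of the genus~1 curve
  $M \colon c^2 = s^4 + 6s^2 + 1$. At its four branch points we have $pqr \neq 0$.

  \smallskip\noindent
  {\bf The sign change of $a_1, b_1, c$.}
  Put
  \[ U = \frac{a_1 + i b_1}{c}, \qquad X_1 = \frac{b_2 + i a_2}{b_3 + i a_3}, \qquad
     X_2 = \frac{b_2 + i a_2}{b_3 - i a_3} . \]
  The function~$U$ determines $[a_1 : b_1 : c]$, and $X_1, X_2$ determine $[a_2 : a_3 : b_2 : b_3]$.
  So these functions generate the function field of the quotient. The identity
  $b_2^2 b_3^2 - a_2^2 a_3^2 = a_1^2 c^2$ becomes
  \[ (X_1 + X_1^{-1})(X_2 + X_2^{-1}) = \kappa, \qquad \kappa = (U + U^{-1})^2 . \]
  For fixed~$U$ this is a curve of bidegree~$(2,2)$, which is smooth unless $\kappa \in \{0, \pm 4, \infty\}$.
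  We take $X_1 = X_2 = U$ as origin. Setting $X_2 = U^2$ gives a quadratic equation for~$X_1$ with
  discriminant
  \[ (U^2 + 1)^4 - 4(U^4 + 1)^2 = -(U^2 - 1)^2\,(3U^4 + 2U^2 + 3) . \]
  It defines a genus~1 double cover~$M$ of the $U$-line. At the branch points $\kappa = 4/3$, so the
  fibers there are smooth.

  \smallskip\noindent
  {\bf The exchange $a_1 \leftrightarrow a_2$, $b_1 \leftrightarrow b_2$.}
  Scale the coordinates so that $(a_3, b_3, c) = (\xi^2 - 1,\, 2\xi,\, \xi^2 + 1)$, and define $t$ and~$\zeta$ by
  $a_1 + a_2 = 2t\zeta$ and $b_1 + b_2 = 2t^2\zeta$. With $\Delta = a_1 - a_2$ we have $b_2 - b_1 = \Delta/t$ and
  $\Delta^2 = 2b_3^2 - 4t^2\zeta^2$. The involution fixes $t, \xi, \zeta$ and changes the sign of~$\Delta$, so
  $t, \xi, \zeta$ generate the function field of the quotient. The relation
  $b_1^2 + b_2^2 = 2a_3^2 + b_3^2$ becomes
  \[ (t^4 - 1)\,\zeta^2 = \xi^4 - 2t^{-2}\xi^2 + 1 . \]
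  Let $M$ be the genus~1 curve $u^2 = t^4 - 1$. Over~$M$, put $\eta = u\zeta$ and $\lambda = t^{-2}$.
  The fibration becomes the pull-back of
  \[ \eta^2 = \xi^4 - 2\lambda\xi^2 + 1 . \]
  With origin $(\xi, \eta) = (0, 1)$, this is an elliptic curve over~$\C(\lambda)$ with good reduction at
  $\lambda = 0$. The point $(t/\sqrt 2,\, t^2/2)$ generates the extension $\C(t)/\C(\lambda)$, which ramifies there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:geom}]
  One inclusion is Proposition~\ref{P:only}. Conversely, if $R$ is the graph of $\iota \in \cI$, then
  $R/\tau = \bar S/\iota$ is covered by curves of genus~1 by Proposition~\ref{P:ell}. So it is not of
  general type.
\end{proof}


\section{Points of low degree on~$\bar S$} \label{S:points}

We first relate quadratic points to exceptional pairings.

\begin{prop} \label{P:BL}
  Assume \textup{(BL)}, and let $X$ be a projective variety of general type over~$\Q$. There are a
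  closed subset $Y \subsetneq X$ defined over~$\Q$ and finitely many exceptional pairings
  $R_1, \dots, R_m$ on~$X$ with the following property. For every number field~$k$, all but finitely many
  $P \in X \setminus Y$ of degree~2 over~$k$ satisfy $(P, P') \in R_1 \cup \dots \cup R_m$.
\end{prop}

\begin{proof}
  For each irreducible closed $Z \subset \Sym^2 X$ over~$\Qbar$, we prove the statement for the points~$P$
  with $P + P' \in Z$. We use induction on~$\dim Z$. There is nothing to prove if $Z$ is a point or is
  contained in the diagonal. Otherwise, let $R$ be the reduced preimage of~$Z$ in $X \times X$, and let
  $k_0$ be a number field over which $Z$ and the components of~$R$ are defined. Note that
  $P + P' \in Z(k k_0)$.

  Suppose that $R$ has two components, $R_0$ and~$\tau R_0$. The image of their intersection has smaller
  dimension than~$Z$, so it is covered by induction. Outside this image, exactly one of $(P, P')$
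  and~$(P', P)$ lies on~$R_0$. That point is fixed by the absolute Galois group of~$k k_0$, so
  $P \in X(k k_0)$. The claim now follows from (BL) for~$X$.

  Suppose that $R$ is irreducible. If $R$ does not dominate~$X$, we include its image and the Galois
  conjugates of that image in~$Y$. If $R$ dominates~$X$, then it is a pairing. Either it is exceptional,
  and we add it to the list, or $Z$ is of general type. In the latter case we apply (BL) to~$Z$ and
  then the induction hypothesis to the components of the resulting closed subset.
  None of these choices depends on~$k$.
\end{proof}

Together with Corollary~\ref{C:m2}, this shows under~(BL) that quadratic points are not Zariski dense on
a variety over~$\Q$ with canonical singularities and dualizing sheaf~$\cO(m)$, $m \ge 2$. An example is the
surface of $3 \times 3$ magic squares of squares, a nodal complete intersection of six quadrics
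in~$\BP^8$, see~\cite{BTV}.

\begin{proof}[Proof of Theorem~\ref{T:arith}]
  By Proposition~\ref{P:BL} and Theorem~\ref{T:geom}, only the field of definition of~$\iota$ remains to
  be considered. The set~$\cI$ is Galois stable. Enlarge~$Y$ so that it contains all points at which two
  distinct members of~$\cI$ agree. If $P \notin Y$, then at most one member of~$\cI$ exchanges $P$ and~$P'$.
  The absolute Galois group of~$k$ preserves $\{P, P'\}$, so it fixes that member.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Q}]
  By~(BL), the rational points of~$\bar S$ lie in a proper closed subset. So by Theorem~\ref{T:arith} we may
  assume that the coordinate vector~$x$ satisfies $x' = \lambda\,\iota(x)$, where $\lambda \in \Q(\sqrt D)$ and
  $\iota$ is one of the 25 members of~$\cI$ defined over~$\Q$, viewed as a linear involution.
  Conjugating gives $\lambda \lambda' = 1$. By Hilbert's Theorem~90 we can scale~$x$ so that $\lambda = 1$.
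  The three types of involutions give the three alternatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
  Statement~(1), and statement~(2) for $d = 2$, follow from Lemma~\ref{L:dense} and Proposition~\ref{P:ell}.

  Let $d \ge 4$. For all but finitely many $s \in \Q$, the curve $C_s \subset \BP^4$ in~\eqref{E:Cs} is smooth
  of degree~8. The hyperplane $z = 0$ meets it transversally in the eight rational points
  $(a_3, b_1, b_2, c) = (1, \pm 1, \pm 1, \pm 1)$, which are the vertices of a cube. Let $E$ consist of one, two or
  three of the neighbors of a vertex, or of the four vertices of a face. The linear span of~$E$ contains no
  other vertex, so it meets~$C_s$ exactly in the reduced divisor~$E$. The hyperplanes through~$E$ therefore cut
  out base point free systems of degrees 7, 6, 5 and~4. Adding such systems, we obtain a base point free
  system of degree~$d$, and hence a morphism $C_s \to \BP^1$ of degree~$d$ over~$\Q$.
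  By Hilbert's irreducibility theorem, $C_s$ has infinitely many points of degree~$d$ over~$k$.
  The union of the curves~$C_s$ is Zariski dense.
\end{proof}

The set~$Y$ in Theorem~\ref{T:arith} must contain curves of genus greater than one.
By~\cite[Section~7]{ST}, the hyperplane $H \colon a_1 + a_2 + a_3 + ic = 0$ cuts~$\bar S$ in two copies of the
Fermat quartic, each of which spans~$H$. Let $F$ be one of them. Its stabilizer among the eight sign changes
of the~$b_j$ has order at least~4, so it contains a sign change~$\sigma$ of exactly two coordinates.
A monomial matrix that acts as a scalar on~$H$ is scalar, since the equation of~$H$ has more than two terms.
So $\sigma$ agrees on~$F$ neither with the identity nor with a member of~$\cI$. The quotient of a smooth plane
quartic by an involution has genus~1. Hence, over a suitable number field, $F$ has infinitely many quadratic
points that are not explained by~$\cI$, and $F \subset Y$.

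\medskip

Under~(BL), the points of degree~1 on~$\bar S$ are not Zariski dense. By Theorem~\ref{T:dense}, just one degree
is then undecided.

\begin{question}
  Is there a number field over which the cubic points of~$\bar S$ are Zariski dense?
\end{question}

A two-dimensional family of triples still has a trace point $v = x + y + z$. However, for general~$v$ the
triples with this sum form a surface, and we know no substitute for Lemma~\ref{L:refl} that controls the
curves of genus~1 on these surfaces.


\end{document}
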